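\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cB}{\overline{\BB}{}^3}
\newcommand{\h}{\mathcal{H}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Density of boundary data with singular minimizers]
{A short proof that boundary data\\ with a unique, singular minimizing
harmonic map\\ are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazowiecka and Strzelecki proved that a smooth zero degree map
$\S^2\to\S^2$ can be changed, on a set of small area and by a small
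amount in $W^{1,p}$, $1\le p<2$, so that it bounds exactly one minimizing
harmonic map $\BB^3\to\S^2$, and this map has as many singular points as
one wishes. We give a short proof, valid for every degree. The
singularities come from Stokes' theorem and one explicit comparison map.
Uniqueness comes from letting the boundary map vary, with a quadratic
penalty, in the minimization. The only results we quote are the partial
regularity theorem of Schoen and Uhlenbeck and the unique continuation
theorem of Aronszajn.
\end{abstract}

\maketitle

\parskip 3pt

\section{Introduction}

This note is about minimizers of the Dirichlet integral
\[
E(u)=\int_{\BB^3}|\nabla u|^2\,dx
\]
among maps from the open unit ball $\BB^3\subset\R^3$ to the unit sphere
$\S^2$. Given $\psi\in C^\infty(\S^2,\S^2)$, let
$W^{1,2}_\psi=W^{1,2}_\psi(\BB^3,\S^2)$ be the set of those
$u\in W^{1,2}(\BB^3,\R^3)$ which have trace $\psi$ and satisfy $|u|=1$
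a.e. This set contains $\psi(x/|x|)$, so by the direct method it contains
a map of least energy. We call any such map a \emph{minimizer for
$\psi$}, and we put
\[
\mu(\psi)=\min_{W^{1,2}_\psi}E,\qquad
\overline\mu(\psi)=\inf_{W^{1,2}_\psi\cap C^0(\cB)}E .
\]

Let us recall the background. Schoen and Uhlenbeck \cite{SU1,SU2} showed
that a minimizer is smooth apart from finitely many interior points. If
$\deg\psi\ne0$, some singular points must be present. Hardt and Lin
\cite{HL} found that they may be present, in any quantity, also when
$\deg\psi=0$, and that the \emph{Lavrentiev gap}
$\mu(\psi)<\overline\mu(\psi)$ may occur. Almgren and Lieb
\cite[Section~4]{AL} showed that local changes of $\psi$ can create a new
singular point, and can make the minimizer unique. Building on these
works, Mazowiecka and Strzelecki obtained the following density theorem.

\begin{thm}\label{main}
Let $\vp\in C^\infty(\S^2,\S^2)$, $1\le p<2$, $\eps>0$ and $N\in\N$. Then
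there is $\w\vp\in C^\infty(\S^2,\S^2)$ for which
\begin{enumerate}
\item[(i)] $\deg\w\vp=\deg\vp$;
\item[(ii)] $\|\vp-\w\vp\|_{W^{1,p}}<\eps$ and
$\h^2(\{\vp\ne\w\vp\})<\eps$;
\item[(iii)] there is exactly one minimizer for $\w\vp$, and it has at
least $N$ singular points in $\BB^3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{gap}
If $\deg\vp=0$, one can require in addition that
$\mu(\w\vp)<\overline\mu(\w\vp)$.
\end{cor}

The case $\deg\vp=0$ of Theorem~\ref{main} is \cite[Theorem~1.1]{MS}.
Other degrees are treated in Mazowiecka's thesis
\cite[Theorem~2.3.1]{Maz}; see also \cite[Section~3]{DM}, where that
version is restated and applied to non-uniqueness. The theorem is false
for $p=2$, see \cite{MS}, and we refer to \cite{MMS} for the stability of
singularities at this exponent.

Our purpose is to give a simpler proof. The argument in \cite{MS} finds
two antipodal points at which $\vp$ agrees, makes $\vp$ constant near
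them, and inserts almost conformal bubbles of degree $\pm1$, whose
$p$-energy is then computed. To see that each bubble produces a
singularity, it uses strong compactness of minimizers, smallness of the
scaled energy at the boundary and the co-area formula. For uniqueness it
uses uniform boundary regularity on a deformed ball, together with
analyticity.

The main simplification is to use bubbles of \emph{large} degree $\pm m$,
and to choose their size $s$ after $m$. An extension which is smooth in a
fixed neighborhood of a bubble needs energy of order $m$, by Stokes'
theorem. On the other hand, an explicit extension shows that as $s\to0$
the least energy falls below a bound which does not depend on $m$. So
every minimizer is singular near every bubble. No limit of minimizers is
taken. The position and the shape of the bubbles play no role, and the
$W^{1,p}$ estimate is a matter of scaling. To get uniqueness, we minimize
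over the map and its boundary values at once, with a penalty for moving
the latter. The resulting boundary condition determines the normal
derivative on an open part of $\S^2$, and hence determines the minimizer.

Several ingredients are borrowed. Forcing singularities by small bubbles
of opposite degrees is the idea of Hardt and Lin \cite{HL}, and inserting
bubbles into a given map is that of \cite{AL,MS}. Lemma~\ref{stokes} is
the simplest case of the lower bound of Brezis, Coron and Lieb
\cite{BCL}. Rescaling is used to gain smallness in $W^{1,p}$ also in
\cite{DM}. Lemma~\ref{unique} is a smooth version of
\cite[Theorem~4.1]{AL}, with a different proof. The penalty in that proof
is the one of Moreau's proximal map \cite{Mor}, and deducing generic
uniqueness from uniqueness in the Cauchy problem goes back to Morgan's
work \cite{Morgan} on the Plateau problem.

\smallskip
We write $\partial E(\vp)=\int_{\S^2}|\nabla_T\vp|^2\,d\sigma$, and we let
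$\omega$ be the area form of $\S^2$, so that
$\int_{\S^2}\vp^*\omega=4\pi\deg\vp$.

\section{Forcing singularities}

We begin with the energy cost of being smooth.

\begin{lem}\label{stokes}
Let $\psi\in C^\infty(\S^2,\S^2)$, and let $\zeta\in C^\infty(\R^3)$
satisfy $|\nabla\zeta|\le1$. If $u\in W^{1,2}_\psi$ is smooth on a
relatively open subset of $\cB$ which contains
$\cB\cap\operatorname{supp}\zeta$, then
\[
E(u)\ge 2\,\Bigl|\int_{\S^2}\zeta\,\psi^*\omega\Bigr| .
\]
\end{lem}

\begin{proof}
The form $\zeta\,u^*\omega$ is smooth on $\cB$. Since $d\omega=0$,
Stokes' theorem gives
\[
\int_{\S^2}\zeta\,\psi^*\omega=\int_{\BB^3}d\zeta\wedge u^*\omega .
\]
At a given point, take an orthonormal frame with the third vector
parallel to $\nabla\zeta$. The last integrand then has absolute value
$|\nabla\zeta|\,|u\cdot(\partial_1u\times\partial_2u)|
\le\frac12|\nabla u|^2$.
\end{proof}

Next we describe the bubbles. Fix $\vp\in C^\infty(\S^2,\S^2)$, distinct
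points $q_1,\dots,q_n\in\S^2$ and integers $m_1,\dots,m_n$. Let
$P=(0,0,1)$. Choose smooth maps $b_i\colon\R^2\to\S^2$ with
\[
b_i(z)=P\quad\text{for }|z|\ge\tfrac12,\qquad
\int_{\R^2}b_i^*\omega=4\pi m_i .
\]
In polar coordinates one can take
$b_i=(\sin f(\rho)\cos m_i\theta,\,-\sin f(\rho)\sin m_i\theta,\,
\cos f(\rho))$, where $f$ is smooth, $f=\pi$ near $0$, and $f=0$ on
$[\frac12,\infty)$.

Near $q_i$ we use positively oriented coordinates $y\in\R^2$ centered at
$q_i$. Completing $\vp$ to an orthonormal frame, we find rotations
$R_i(y)\in SO(3)$, smooth in $y$ near $0$, with $R_i(y)P=\vp(y)$. We
rescale the coordinates so that all this is defined in a neighborhood of
$\{|y|\le1\}$, and so that these $n$ closed discs are disjoint in $\S^2$.

\begin{defi}\label{bubbles}
For $0<s<1$, let $D_s\subset\S^2$ be the union of the $n$ discs
$\{|y|<s\}$. We set $\vp_s=\vp$ outside $D_s$, and
\[
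\vp_s(y)=R_i(y)\,b_i(y/s)\qquad\text{in the disc around $q_i$.}
\]
\end{defi}

The map $(s,x)\mapsto\vp_s(x)$ is smooth on $(0,1)\times\S^2$, and
\begin{equation}\label{scale}
\h^2(D_s)\le Cs^2,\qquad
|\nabla_T\vp_s|+|\partial_s\vp_s|\le C/s\quad\text{on }D_s .
\end{equation}
Here and in the next lemma, $C$ may depend on $p$ and on everything fixed
above, including the $m_i$, but not on $s$.

\begin{lem}\label{est}
The maps $\vp_s$ have the following properties.
\begin{enumerate}
\item[(a)] $\|\vp_s-\vp\|_{W^{1,p}}^p\le Cs^{2-p}$.
\item[(b)] $\mu(\vp_s)\le\partial E(\vp)+Cs$.
\item[(c)] For every continuous function $\zeta$ on $\S^2$,
\[
\lim_{s\to0}\int_{\S^2}\zeta\,\vp_s^*\omega
=\int_{\S^2}\zeta\,\vp^*\omega+4\pi\sum_{i=1}^n m_i\,\zeta(q_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from \eqref{scale}, as $\vp_s=\vp$ outside $D_s$.

For (b), we let the bubbles shrink to points on the way into the ball.
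Put $\vp_t=\vp$ for $t\le0$, and define
\[
v(rx)=\vp_{r-1+s}(x),\qquad 0<r\le1,\quad x\in\S^2 .
\]
This map equals $\vp_s$ on $\S^2$, and it is smooth on $\cB$ except
possibly at $0$ and at the points $(1-s)q_i$. In polar coordinates,
\[
E(v)=\int_0^1\int_{\S^2}
\bigl(|\nabla_T\vp_t|^2+r^2|\partial_t\vp_t|^2\bigr)\Big|_{t=r-1+s}
\,d\sigma\,dr .
\]
For $r<1-s$ the inner integral equals $\partial E(\vp)$. For $r>1-s$ it
is at most $\partial E(\vp)+C$, by \eqref{scale} with $t$ in place of
$s$. Thus $E(v)\le\partial E(\vp)+Cs$. Finite sets are removable for
$W^{1,2}$, so $v\in W^{1,2}_{\vp_s}$, and (b) follows.

In (c), the integral over $\S^2\setminus D_s$ tends to
$\int_{\S^2}\zeta\,\vp^*\omega$. In the disc around $q_i$, substitute
$y=sz$. On $\{|z|\le1\}$ we have $\zeta(sz)\to\zeta(q_i)$ uniformly and
$R_i(sz)b_i(z)\to R_i(0)b_i(z)$ in $C^1$. Rotations preserve $\omega$, so
the integral over this disc tends to $4\pi m_i\,\zeta(q_i)$.
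\end{proof}

\section{Construction of the boundary map}

The map $\w\vp$ will be a $C^1$-small perturbation of one of the maps
$\vp_s$. We first state the two classical results that we need, then
construct the perturbation, and finally prove Theorem~\ref{main}.

\subsection{Auxiliary results}

The first is the interior and boundary regularity theorem of Schoen and
Uhlenbeck \cite{SU1,SU2}. We use it only in qualitative form.

\begin{thm}\label{SU}
If $u$ is a minimizer for $\psi\in C^\infty(\S^2,\S^2)$, then there is a
finite set $\Sigma_u\subset\BB^3$, the set of singular points of $u$,
such that $u$ is smooth on $\cB\setminus\Sigma_u$ and satisfies
$-\Delta u=|\nabla u|^2u$ there.
\end{thm}

The second is Aronszajn's unique continuation theorem \cite{Ar} for
vector-valued functions. See \cite[Section~2]{Leung} for its standard
application to the Cauchy data of harmonic maps, which we repeat in
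Step~3 below.

\begin{thm}\label{UC}
Let $\Omega\subset\R^3$ be open and connected. Suppose that
$w\in C^2(\Omega,\R^3)$ satisfies $|\Delta w|\le c\,(|w|+|\nabla w|)$,
where $c$ is a locally bounded function. If $w$ vanishes on a nonempty
open set, then $w\equiv0$.
\end{thm}

\subsection{Making the minimizer unique}

\begin{lem}\label{unique}
Let $\psi\in C^\infty(\S^2,\S^2)$, and let $D\subset\S^2$ be open and
nonempty. Every $C^1$-neighborhood of $\psi$ contains a map
$\w\psi\in C^\infty(\S^2,\S^2)$ which has exactly one minimizer, agrees
with $\psi$ outside $D$, and satisfies $\mu(\w\psi)\le\mu(\psi)$.
\end{lem}

\begin{proof}
\textsc{Step 1.} \emph{Choice of $\w\psi$.} Take
$h_1,h_2,\ldots\in C_c^\infty(D,\R^3)$ whose span is dense in
$L^2(D,\R^3)$, normalized so that $\|h_k\|_{C^k}\le4^{-k}$. For $a$ in
the closed unit ball of $\ell^2$ put
\[
g_a=\psi+\sum_{k=1}^\infty a_kh_k,\qquad \psi_a=\frac{g_a}{|g_a|}.
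\]
The series converges in every $C^l$, uniformly in $a$, and
$|g_a|\ge\frac23$. Hence $\psi_a$ is smooth and agrees with $\psi$
outside $D$, and weak convergence of $a$ implies $C^1$ convergence of
$\psi_a$.

For $\Lambda>0$, we minimize
\[
F(a,u)=E(u)+\Lambda\|a\|^2\qquad\text{over all pairs with }
\|a\|\le1,\ u\in W^{1,2}_{\psi_a}.
\]
The minimum is attained. Indeed, a minimizing sequence has a subsequence
which converges weakly in $\ell^2\times W^{1,2}$. The limit is admissible
by Rellich's theorem and the weak continuity of the trace, and $F$ is
weakly lower semicontinuous.

Let $a$ be the first entry of a minimizing pair. Comparison with the
pairs $(0,u)$ gives
\[
\mu(\psi_a)+\Lambda\|a\|^2=\min F\le\mu(\psi).
\]
So $\mu(\psi_a)\le\mu(\psi)$, and for $\Lambda$ large we have $\|a\|<1$
and $\psi_a$ lies in the given neighborhood of $\psi$. Fix such $\Lambda$
and $a$, and set $\w\psi=\psi_a$. It remains to prove uniqueness.

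\smallskip\noindent
\textsc{Step 2.} \emph{All minimizers for $\psi_a$ have the same normal
derivative on $D$.} Let $u$ be any of them. Then $(a,u)$ minimizes $F$.
Fix $k$, and choose $H\in C^\infty(\cB,\R^3)$ which equals $h_k/|g_a|$ on
$\S^2$ and vanishes near $\Sigma_u$. For small $|t|$, the map
\[
u_t=\frac{u+tH}{|u+tH|}\qquad\text{has trace}\qquad
\frac{g_a+th_k}{|g_a+th_k|}=\psi_{a+te_k},
\]
where $e_k$ is the $k$-th unit vector of $\ell^2$. Thus $F(a+te_k,u_t)$
has a minimum at $t=0$.

The field $X=\partial_tu_t|_{t=0}=H-(H\cdot u)u$ is smooth on $\cB$ and
vanishes near $\Sigma_u$. It is orthogonal to $u$, hence to $\Delta u$.
Also $\partial_\nu u\cdot u=0$ on $\S^2$, because $|u|=1$. Integrating by
parts, we get
\[
0=\frac12\,\frac{d}{dt}\Big|_{t=0}F(a+te_k,u_t)
=\int_{\BB^3}\nabla u\cdot\nabla X\,dx+\Lambda a_k
=\int_D\frac{\partial_\nu u}{|g_a|}\cdot h_k\,d\sigma+\Lambda a_k .
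\]
So the last integral does not depend on the choice of $u$. Since the
$h_k$ span a dense subspace of $L^2(D,\R^3)$, neither does
$\partial_\nu u|_D$.

\smallskip\noindent
\textsc{Step 3.} \emph{Unique continuation.} Let $u,v$ be minimizers for
$\psi_a$, and put $w=u-v$ and $\Sigma=\Sigma_u\cup\Sigma_v$. Subtracting
the two equations gives
\begin{equation}\label{ineq}
|\Delta w|\le|\nabla u|^2|w|+(|\nabla u|+|\nabla v|)\,|\nabla w|
\qquad\text{on }\cB\setminus\Sigma .
\end{equation}
On $D$ we have $w=0$ and, by Step~2, $\nabla w=0$. Therefore the
tangential derivatives of $\nabla w$ vanish on $D$. The one remaining
second derivative $\partial^2_{\nu}w$ then equals $\Delta w$, which
vanishes on $D$ by \eqref{ineq}.

Take an open ball $U$ centered at a point of $D$, with
$U\cap\S^2\subset D$, and extend $w$ by zero to $U\setminus\cB$. The
extension is of class $C^2$ on the connected open set
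$(\BB^3\cup U)\setminus\Sigma$. By \eqref{ineq} and Theorem~\ref{UC}, it
vanishes identically. Hence $u=v$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a number $M>\partial E(\vp)$. Choose distinct points
$q_1,\dots,q_{2N}\in\S^2$ and functions $\zeta_i\in C_c^\infty(\R^3)$
with pairwise disjoint supports, such that $|\nabla\zeta_i|\le1$ and
$\zeta_i(q_i)\ne0$. Set $m_i=(-1)^im$, with $m\in\N$ so large that
\[
\Bigl|\int_{\S^2}\zeta_i\,\vp^*\omega+4\pi m_i\,\zeta_i(q_i)\Bigr|>M
\qquad\text{for }i=1,\dots,2N .
\]
Let $\vp_s$ be given by Definition~\ref{bubbles}. Since $\sum m_i=0$,
Lemma~\ref{est}\,(c) with $\zeta\equiv1$ shows that the integer
$\deg\vp_s$ equals $\deg\vp$ for small $s$. By \eqref{scale} and
Lemma~\ref{est}, and since $p<2$, we can thus fix $s$ so small that
$\h^2(D_s)<\eps$ and the map $\psi=\vp_s$ satisfies
\begin{equation}\label{final}
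\deg\psi=\deg\vp,\qquad \|\psi-\vp\|_{W^{1,p}}<\eps,\qquad
\mu(\psi)<M<\min_i\Bigl|\int_{\S^2}\zeta_i\,\psi^*\omega\Bigr| .
\end{equation}
These conditions survive any sufficiently $C^1$-small change of $\psi$
which does not increase $\mu$. So Lemma~\ref{unique}, with $D=D_s$, gives
a smooth map $\w\vp$ which satisfies \eqref{final}, agrees with $\vp$
outside $D_s$, and has exactly one minimizer $\w u$. In particular, (i)
and (ii) hold.

Suppose that $\operatorname{supp}\zeta_i$ contained no singular point of
$\w u$. By Theorem~\ref{SU}, Lemma~\ref{stokes} would apply and give
$E(\w u)>2M$, whereas $E(\w u)=\mu(\w\vp)<M$. Hence each of the $2N$
disjoint supports contains a singular point, which proves (iii).
\end{proof}

\section{A remark on the size of the Lavrentiev gap}

In \cite{MS}, Corollary~\ref{gap} is deduced from a theorem of Bethuel,
Brezis and Coron \cite{BBC}. Here it follows directly from
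\eqref{final}, and the gap can be made as large as we please, since
$M>\partial E(\vp)$ was arbitrary.

\begin{rem}
The map $\w\vp$ constructed above satisfies $\mu(\w\vp)<M$ and
$\overline\mu(\w\vp)\ge2M$.
\end{rem}

Indeed, the first inequality is part of \eqref{final}. By
Lemma~\ref{stokes} and \eqref{final}, every map in
$W^{1,2}_{\w\vp}\cap C^\infty(\cB)$ has energy greater than $2M$. Now let
$u\in W^{1,2}_{\w\vp}\cap C^0(\cB)$, and let $G\in C^\infty(\cB,\R^3)$
extend $\w\vp$. Extending $u-G$ by zero, shrinking its support by a
dilation and mollifying, we obtain $f_j\in C_c^\infty(\BB^3,\R^3)$ which
tend to $u-G$ uniformly and in $W^{1,2}$. For large $j$ the maps
$(G+f_j)/|G+f_j|$ belong to $W^{1,2}_{\w\vp}\cap C^\infty(\cB)$, and they
tend to $u$ in $W^{1,2}$. Therefore $E(u)\ge2M$. This proves the remark
and Corollary~\ref{gap}.

\end{document}
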